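# Finite-time collapse of a stable dipolar Bose-Einstein condensate released from an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dipolar Bose-Einstein condensate (dBEC) that is stable in a one-dimensional optical lattice can become singular a finite time after release, although its energy is large and positive. For small lattice spacing this occurs at every lattice depth, in an explicit window of scattering lengths whose upper end is sharp. Moreover, the time-of-flight dynamics reduces in this limit to independent evolutions of the Bragg orders, which fixes the onset of the collapse and its dependence on inter-site coherence.

---

The stability of a dipolar gas depends on its shape as well as on its interaction strength [1]. A dBEC may be driven into collapse by lowering the scattering length [2], or protected from it by an optical lattice along the dipoles [3]. This protection ends when the lattice is switched off for time-of-flight (TOF) imaging, a stage in which interactions are usually considered harmless [4].

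Billy *et al.* [5] observed that a stable chromium condensate collapses during the TOF, and reproduced this numerically. They explained it by treating the Bragg peaks as independent and applying a Gaussian ansatz to each. That argument neither establishes a collapse nor delimits where one occurs. Rigorous collapse criteria for dipolar gases [6–9] descend from the virial theorem [10] and need either a low enough energy or an initially contracting cloud. A cloud released from a lattice is at rest and carries an energy of the order of the recoil energy, so they do not apply as the lattice spacing shrinks.

In this work we prove TOF-induced collapse from the three-dimensional Gross-Pitaevskii equation, starting from the stable trapped state and using no ansatz. The main tool is a virial inequality that follows all Bragg peaks at once. It builds on the density-dependent virial weights recently used for contact interactions by Yang [11], which we extend to dipolar forces and to receding clouds. We also derive the independence of the peaks. Related superposition principles are known for wave packets and weakly nonlinear optics [12].

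Our model is as follows. With $\hbar=m=1$ and $\int|\Psi|^2=1$,

$$i\partial_t\Psi=\big[-\tfrac12\nabla^2+V+sE_R\sin^2(\pi z/d)\big]\Psi+\mathcal N(\Psi),\qquad \mathcal N(\Psi)=\Psi\,\mathcal U|\Psi|^2. \tag{1}$$

Here $V$ is a harmonic trap, $E_R=\pi^2/2d^2$, and $\mathcal U$ is the convolution with Fourier transform

$$\mathcal U(\mathbf k)=g_1+g_2k_z^2/k^2,\qquad g_1=4\pi N(a-a_{dd}),\quad g_2=12\pi Na_{dd},$$

for $N$ atoms with scattering length $a$ and dipolar length $a_{dd}>0$. Losses are neglected, and both potentials are removed at $t=0$. We write $T[u]=\frac12\int|\nabla u|^2$ and $I[u]=\frac12\int|u|^2\mathcal U|u|^2$. Solutions with finite $T$ and $\langle r^2\rangle$ exist until $T$ diverges [7], which we call a singularity. By energy conservation the mean density $\bar n=\int|\Psi|^4$ then diverges too.

We consider small $d$, with $s>0$ and all other parameters fixed, and set $K=2\pi/d$. Constants $C$ are independent of $d$, and $\|\cdot\|$ is the $L^2$ norm. Let $w_d(z)=w(z/d)=\sum_lc_le^{ilKz}$ be the positive ground Bloch function, with cell average $\langle w^2\rangle=1$. It is smooth, so $\sum|c_l|<\infty$. We define

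$$p_l=|c_l|^2,\qquad \beta=\langle w^4\rangle>1,\qquad m_*=\langle w^{-2}\rangle,\qquad a_c=a_{dd}\,(3/\beta-2).$$

Let $I_*$ be $I$ with $g_1$ replaced by $g_*=g_1+(\beta-1)(g_1+g_2)$. The envelope of the cloud is governed by a functional of effective-mass type [13],

$$H_0[f]=Q_0[f]+I_*[f],\qquad Q_0[f]=\int\Big(\tfrac12|\nabla_\perp f|^2+\frac{|\partial_zf|^2}{2m_*}+V|f|^2\Big).$$

We assume $a\ge a_c$, which is equivalent to $g_*\ge0$. Then $I_*\ge0$ and $H_0$ is convex in the density, so it has a normalized minimizer $F>0$, unique up to a phase [14]. Our results are the following.

**(i)** *For every $N$, every harmonic trap and all small $d$, Eq. (1) has a stable stationary state $\Psi_0$, a local energy minimizer, with $\|\Psi_0-w_dF\|\to0$.*

**(ii)** *Suppose that*

$$E_*=T[F]+\Big(\sum_lp_l^2\Big)I[F]<0. \tag{2}$$

*For any $t_1>(\langle r^2\rangle_F/3|E_*|)^{1/2}$ and all small $d$, the released state $\Psi_0$ becomes singular no later than $t_1$. At every depth $s>0$ and for every $a$ in the window*

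$$a_{dd}\,(3/\beta-2)\le a<a_{dd}, \tag{3}$$

*condition (2) holds if the trap is sufficiently prolate and $N$ is sufficiently large.*

**(iii)** *Let $F_l(t)$ solve the untrapped equation with $F_l(0)=c_lF$, and let $t_*\le\infty$ be the first time at which one of them is singular. For $t_1<t_*$ and small $d$, $\Psi$ is regular up to $t_1$, and $\bar n\to\sum_l\int|F_l|^4$ in $L^2(0,t_1)$. If $t_*<\infty$, then $\int_0^{t_*}\bar n^2dt\to\infty$, the integral being counted as infinite if $\Psi$ is singular. If all $F_l$ scatter, so does $\Psi$.*

**(iv)** *If the sites receive independent, identically distributed phases $\vartheta_j$ before release, then (iii) holds in probability with $c_l$ replaced by $\eta c_l$, where $\eta=\langle e^{i\vartheta}\rangle$.*

Since $\int|\Psi|^6\ge\bar n^2$, the divergence in (iii) is also a divergence of the three-body loss, computed to first order in the loss coefficient.

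We first establish the in-trap stability (i). For $\Psi=w_df$ the energy is, up to a constant,

$$H_d[f]=Q_d[f]+I[w_df],\qquad Q_d[f]=\int w_d^2\big(\tfrac12|\nabla f|^2+V|f|^2\big).$$

The normalized states with $Q_d\le H_0[F]+1$ form a compact set in $L^2\cap L^4$, so $H_d$ has a nonnegative minimizer among them. Any sequence $f_d$ of such states has, as $d\to0$, a subsequence converging to a normalized $f$, strongly in $L^2\cap L^4$ and weakly in the energy norm.

The Fourier transform of $w_d^2|f|^2$ consists of copies of that of $|f|^2$ centered at $lK\mathbf e_z$. The copies with $l\ne0$ have total squared weight $\beta-1$, and on them $\mathcal U\to g_1+g_2$. Hence $I[w_df_d]\to I_*[f]$. Next, define

$$R_d=\int w_d^2\Big(\tfrac12|\nabla_\perp(f_d-f)|^2+\tfrac12\Big|\partial_zf_d-\frac{\partial_zf}{m_*w_d^2}\Big|^2+V|f_d-f|^2\Big).$$

We expand the squares and use the weak limits $w_d^2\to1$, $w_d^{-2}\to m_*$ and $w_d^2f_d\to f$, together with the fact that $w_d$ commutes with $\nabla_\perp$. This gives

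$$H_d[f_d]=H_0[f]+R_d+o(1). \tag{4}$$

For smooth compactly supported $f$, the trial function $f+d\,\gamma(z/d)\partial_zf$, with $\gamma$ periodic and $\gamma'=1/(m_*w^2)-1$, has $R_d\to0$. Letting $f$ approach $F$, we find that the minimum of $H_d$ tends to $H_0[F]$, and that the minimizers have $f=F$ and $R_d\to0$.

On the boundary $Q_d=H_0[F]+1$ we have instead $H_d\ge H_0[F]+1-o(1)$, because $I_*\ge0$. The minimizers are therefore interior stationary states, surrounded by an energy barrier. Energy conservation and compactness give their orbital stability as a set [15], which proves (i).

Let $\partial_du=[u(z+d)-u(z)]/d$ be the average of $\partial_zu$ over one period. This average removes the oscillating factor in $R_d$, so $R_d\to0$ also yields

$$\|\Gamma(\Psi_0-w_dF)\|\to0\qquad\text{for }\Gamma=1,\ \mathbf r,\ \nabla_\perp,\ \partial_d. \tag{5}$$

We now turn to the expansion and prove (iii). We use the norm $\|u\|_Z=\|u\|_{L^8_tL^4_{\mathbf r}}$, for which $\|\Psi\|_Z^8=\int\bar n^2dt$. A solution remains regular while this norm is finite, and scatters if it is finite on $(0,\infty)$ [8,16]. Two estimates are needed:

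$$\|e^{it\nabla^2/2}u\|_Z\le C(\|u\|+\|\nabla_\perp u\|), \tag{6}$$

$$\Big\|\int_0^te^{i(t-t')\nabla^2/2}h(t')\,dt'\Big\|_Z\le C\|h\|_{L^{8/3}_tL^{4/3}_{\mathbf r}}. \tag{7}$$

For (6), apply the embedding $H^1(\mathbb R^2)\subset L^4$ transversally, Minkowski's inequality, and the one-dimensional $L^8_tL^4_z$ Strichartz estimate [16] to each transverse mode. No axial derivative appears, so (6) is insensitive to the lattice modulation. Estimate (7) follows from the $|t|^{-3/4}$ decay from $L^{4/3}$ to $L^4$ and the Hardy-Littlewood-Sobolev inequality. Since $\mathcal U$ is bounded on $L^2$, we also have $\|u_3\,\mathcal U(u_1\bar u_2)\|_{4/3}\le C\prod_i\|u_i\|_4$.

By Galilean invariance, each

$$\Psi_l=e^{i(lKz-l^2K^2t/2)}F_l(t,\mathbf r-lKt\,\mathbf e_z)$$

is an exact solution, and $\Psi_{\rm app}=\sum_l\Psi_l$ starts from $w_dF$. For large $|l|$ the data are small, so $F_l$ is global with norms $O(|c_l|)$. Thus $t_*>0$, and $\sum_l\|F_l\|_Z<\infty$ on $[0,t_1]$.

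The difference $\mathcal N(\Psi_{\rm app})-\sum_l\mathcal N(\Psi_l)$ is a sum of terms $\Psi_{l''}\,\mathcal U(\Psi_l\bar\Psi_{l'})$ whose indices are not all equal. At fixed $t>0$, each contains a product of fixed functions translated apart by at least $Kt$, and so tends to zero in $L^{4/3}$. By dominated convergence the difference vanishes in $L^{8/3}_tL^{4/3}_{\mathbf r}$. Equations (5)–(7) then give, for $\psi=\Psi-\Psi_{\rm app}$ on any interval $[0,t]$ of regularity,

$$\|\psi\|_Z\le o(1)+C\big\|\big(\|\Psi_{\rm app}\|_4^2+\|\psi\|_4^2\big)\|\psi\|_4\big\|_{L^{8/3}_t}.$$

Split $[0,t_1]$ into finitely many intervals, independent of $d$, on which $\sum_l\|F_l\|_Z$ is small. Induction over them and continuity in $t$ give $\|\psi\|_Z\to0$. The separation of the peaks also gives $\int|\Psi_{\rm app}|^4\to\sum_l\int|F_l|^4$ for $t>0$, which proves the convergence of $\bar n$. A singular $F_l$ has infinite $Z$ norm, so letting $t_1\to t_*$ gives the divergence. If all $F_l$ scatter, the same argument works with $t_1=\infty$.

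The role of coherence, statement (iv), follows from the same estimates. We model the phases by multiplying $\Psi_0$ by $\Theta=\sum_je^{i\vartheta_j}\chi(z/d-j)$, where the translates of $\chi$ form a smooth partition of unity with compact supports. It suffices to show that the linear evolution of $(\Theta-\eta)w_dF$ vanishes in $Z$. By (6), we may approximate $F$ by finite sums of smooth compactly supported products $f_\perp(x,y)f_z(z)$, and replace $f_z(z)$ by $f_z(jd)$ in the $j$th term.

The evolved axial factor is then a sum of $O(1/d)$ independent, centered terms. Its variance obeys

$$\Sigma(t,z)\le C\sum_j\big|(e^{it\partial^2/2d^2}\chi w)(z/d-j)\big|^2\le C\min(1,d/t),\qquad\int\Sigma\,dz\le C.$$

The bound $1$ follows from Sobolev's inequality in each cell and conservation of the $H^1$ norm. The bound $d/t$ follows from dispersive decay. The eighth moment of such a sum of bounded variables is at most $C\Sigma^4$. By Minkowski's inequality, the expected eighth power of the $Z$ norm is thus at most $C\int(\int\Sigma^2dz)^2dt=O(d)$, which proves (iv).

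We now consider the singularity itself, statement (ii). The reduction (iii) cannot give it, because it stops at $t_*$, and at finite $d$ the coupling between the peaks might arrest the collapse. Suppose, then, that $\Psi$ is regular on $[0,t_1]$ along a sequence $d\to0$. We pass to the expanding frame

$$\Psi=t^{-3/2}e^{ir^2/2t}u(\tau,\mathbf v),\qquad \mathbf v=\mathbf r/t,\qquad \sigma=-\tau=1/t,$$

in which $i\partial_\tau u=-\frac12\nabla^2u+\sigma\mathcal N(u)$. Here $\Psi_l$ becomes $u_l(\tau,\mathbf v-lK\mathbf e_z)$, with $u_l$ the transform of $F_l$, so the peaks are at rest. From now on $T$ and $I$ refer to $u$, and $P=T+\sigma I$ obeys $P_\tau=-I$. We write $v$ for the axial coordinate, $\rho=|u|^2$, $\mathbf j$ for the current, and $n(v)=\int\rho\,d^2v_\perp$ for the line density.

Let $\nu_0\ge0$ be a fixed smooth, even, periodic profile rescaled to period $K$. We take it to have integral $K$ per period and support in the *gaps* $|v-(l+\frac12)K|\le K/8$, so that $\nu_0\le C$ and $|\nu_0'|\le C/K$. Define $\alpha_0$ by $\alpha_0''=1-\nu_0$ and $\alpha_0(0)=\alpha_0'(0)=0$. It is periodic, equals $(v-lK)^2/2$ within $K/4$ of each peak, and is at least $K^2/32$ elsewhere.

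We need initial values at a small fixed time $t_0<t_1$. The operators $\Gamma=1,\nabla_\perp,\partial_d$ and $\mathbf J=\mathbf r+it\nabla$ commute with the linear Schrödinger operator and with the boosts defining $\Psi_l$. They act on $\mathcal N$ by the product rule, up to signs and translations by $d$. Let $Y=L^\infty_tL^2_{\mathbf r}\cap L^{8/3}_tL^4_{\mathbf r}$ on $[0,t_0]$. The Strichartz estimate with source in $L^{8/5}_tL^{4/3}_{\mathbf r}$ [16] gives

$$\|\Gamma\psi\|_Y\le o(1)+C\big(\|\Psi\|_Z+\|\Psi_{\rm app}\|_Z\big)^2\|\Gamma\psi\|_Y+C\|\psi\|_Z\|\Gamma\Psi_{\rm app}\|_Y.$$

The $o(1)$ contains (5) and the cross terms between peaks. These vanish as before, since $\partial_dF_l\to\partial_zF_l$ in $Y$. For small $t_0$ the second term is absorbed, and $\|\Gamma\Psi_{\rm app}\|_Y\le C\sum|c_l|$. Hence $\|\Gamma\psi(t_0)\|\to0$.

In the expanding frame $\mathbf J$ is $i\nabla_{\mathbf v}$, and $\mathbf v_\perp=\mathbf J_\perp/t-i\nabla_\perp$. Moreover $\alpha_0\le CK^2|e^{idv}-1|^2$, and $e^{idz/t}=e^{idJ_z/t}e^{d\partial_z}$ up to a phase $d^2/2t$. Therefore

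$$\|\sqrt{\alpha_0}\,\psi\|\le C\big(\|J_z\psi\|+\|\partial_d\psi\|+\|\psi\|\big)\to0.$$

The remainder thus vanishes in $H^1(d^3v)$ and in $L^2$ with weight $\frac12v_\perp^2+\alpha_0$. With $\mathbf X_0=(\mathbf v_\perp,\alpha_0')$, we conclude that at $t_0$

$$P\to\sum_lP[u_l],\qquad\int(\tfrac12v_\perp^2+\alpha_0)\rho\to\sum_l\tfrac12\int|\mathbf v|^2|u_l|^2,\qquad\int\mathbf X_0\cdot\mathbf j\to\sum_l\int\mathbf v\cdot\mathbf j_l. \tag{8}$$

The weight $\alpha_0$ is not yet sufficient, because a dense fragment in a gap would produce virial terms that the kinetic energy cannot control. Following the idea of Ref. [11], we let the weight avoid such fragments. Fix a small $\epsilon$ and a threshold $\theta\in[\epsilon e^{-1/\epsilon},\epsilon]$. Move each point $\xi$ of a gap to a point $b(\xi)$ with $|b-\xi|\le1/\theta$, subject to $\int\nu_0(b-\xi)\,d\xi=0$ in each gap, and set

$$\alpha_b(v)=\alpha_0(v)-\int\nu_0(\xi)\big[(v-b(\xi))_+-(v-\xi)_+\big]d\xi.$$

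For large $K$, the constraint makes $\alpha_b=\alpha_0$ within $K/4$ of each peak. Elsewhere $|\alpha_b-\alpha_0|\le K/\theta$ and $|\alpha_b'-\alpha_0'|\le C/\theta$. In particular $\alpha_b\ge0$. Our variance is

$$W=\tfrac12\int v_\perp^2\rho+\int\frac{\epsilon\,d\theta}{\theta}\,\min_b\Big[\int\alpha_bn\,dv+\frac\theta2\int\nu_0(b-\xi)^2d\xi\Big]\ge0, \tag{9}$$

where $\epsilon\,d\theta/\theta$ is a probability measure on the range of $\theta$.

The minimizer can be found explicitly. Let $\Phi(b)=\int(v-b)_+n\,dv$, so that $-1\le\Phi'\le0$ and $\Phi''=n$. With one Lagrange multiplier $\lambda$ per gap, $b(\xi)$ minimizes $\frac\theta2(b-\xi)^2-\Phi(b)-\lambda(b-\xi)$, and hence

$$\xi=\xi_\theta(b)=b-[\lambda+\Phi'(b)]/\theta.$$

The minimizer is a nondecreasing function of $\xi+\lambda/\theta$, so its mean displacement is continuous in $\lambda$. This displacement is $\le0$ at $\lambda=0$ and $\ge0$ at $\lambda=1$. Some $\lambda\in[0,1]$ therefore satisfies the constraint, with $|b-\xi|\le1/\theta$, and gives the minimum in (9).

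By Taylor's formula, a stationary point $b$ is a global minimizer exactly when $n^*(b)\le\theta$, where

$$n^*(v)=\sup_{\ell\in\mathbb R}A_\ell(v)\ge n(v),\qquad A_\ell(v)=2\int_0^1(1-q)\,n(v+q\ell)\,dq.$$

Changing variables from $\xi$ to $b$, we find that the $\theta$-average $\alpha$ of the optimal weights satisfies $\alpha''=1-\nu$, with

$$\nu(v)=\int_{\theta\ge n^*(v)}\nu_0\big(\xi_\theta(v)\big)\Big(1-\frac{n(v)}\theta\Big)\frac{\epsilon\,d\theta}\theta. \tag{10}$$

Thus $0\le\nu\le C$, and $\nu$ vanishes wherever $n^*>\epsilon$. Here and below $C$ is also independent of $\epsilon$.

Freeze the minimizers at a time $\tau$. Expression (9) then becomes a $C^2$ function $\widetilde W$ of time that lies above $W$ and touches it at $\tau$. The continuity and momentum equations give $\widetilde W_\tau=\int\mathbf X\cdot\mathbf j$, with $\mathbf X=(\mathbf v_\perp,\alpha')$, and

$$\widetilde W_{\tau\tau}=2T+3\sigma I-\int\nu|\partial_vu|^2d^3v-\tfrac14\int\nu'n'\,dv-\sigma\int\nu S\,dv. \tag{11}$$

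Here $S$ is the interaction stress, which satisfies $S'=\int\rho\,\partial_v\mathcal U\rho\,d^2v_\perp$. Writing $\mathcal U\rho=g_1\rho+g_2\partial_v\phi$ with $\nabla^2\phi=\partial_v\rho$, one checks by differentiation that

$$S=\int\Big[\tfrac12g_1\rho^2+g_2\Big(\rho\,\partial_v\phi-\tfrac12(\partial_v\phi)^2+\tfrac12|\nabla_\perp\phi|^2\Big)\Big]d^2v_\perp.$$

The third term of (11) is nonpositive. We bound the last two in terms of $G=\|\nabla|u|\|^2$.

For the fourth term, put $f=\sqrt n$, so that $\|f'\|^2\le G$, and let $M$ be the Hardy-Littlewood maximal operator. The plain average $\bar A_\ell$ of $n$ between $v$ and $v+\ell$ is at most $2A_{2\ell}\le2n^*$. Its square root is a value of $f$ in that interval, so $|\bar A_\ell^{1/2}-f(v)|\le|\ell|Mf'(v)$. Since $A_\ell'=2(\bar A_\ell-n)/\ell$, we get $|A_\ell'|\le5\sqrt{n^*}Mf'$ for every $\ell$. The same bound then holds for the derivative of the supremum $n^*$ (cf. Ref. [17]). Equation (10) gives

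$$|\nu'|\le C\epsilon\,\frac{|n^{*\prime}|+|n'|}{n^*}+\frac CK.$$

Using $|n'|=2f|f'|\le2\sqrt{n^*}|f'|$ and $\|Mf'\|\le C\|f'\|$, we obtain

$$\int|\nu'n'|\,dv\le C\epsilon G+C(1+G)/K.$$

For the last term, take the transverse Fourier transform and let $\kappa=k_\perp e^{-k_\perp|v-v'|}$. Then $\hat\phi=\frac12\int\mathrm{sgn}(v-v')e^{-k_\perp|v-v'|}\hat\rho(v')\,dv'$, so that

$$|S(v)|\le C\int d^2k_\perp\Big[|\hat\rho(v)|^2+\Big(\int\kappa\,|\hat\rho(v')|\,dv'\Big)^2\Big].$$

The kernel $\kappa$ is a superposition of plain averages, hence $\int\kappa n\,dv'\le4n^*(v)$. By the Cauchy-Schwarz inequality,

$$\Big(\int\kappa|\hat\rho|\,dv'\Big)^2\le4n^*(v)\int\kappa\,\frac{|\hat\rho(v')|^2}{n(v')}\,dv'.$$

On each plane, the two-dimensional Gagliardo-Nirenberg inequality gives $\int|\hat\rho|^2d^2k_\perp\le Cn\int|\nabla_\perp|u||^2d^2v_\perp$. Since $\int\kappa\,dv=2$ and $n\le n^*\le\epsilon$ wherever $\nu\ne0$, it follows that $\int\nu|S|\,dv\le C\epsilon G$.

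A continuous function is concave if at every point it is touched from above by a $C^2$ function with nonpositive second derivative there. Applying this to $W$ minus a second primitive of our bound, we obtain, for large $K$ and in the sense of distributions,

$$W_{\tau\tau}\le2T+3\sigma I+\delta,\qquad\delta=C\epsilon G+C/K. \tag{12}$$

The right derivative of $W$ is at most $\int\mathbf X\cdot\mathbf j$, with equality almost everywhere. We now define

$$B=2t^2W,\qquad\mathcal T=\sigma^2T+\sigma W_\tau+W,\qquad E=\mathcal T+\sigma^3I=\sigma^2P+\sigma W_\tau+W.$$

For a single peak with the quadratic weight, these are its variance, kinetic energy and total energy in its own rest frame. Since $\alpha\ge0$ and $\alpha''\le1$, we have $\alpha'^2\le2\alpha$. Hence, almost everywhere,

$$\mathcal T\ge\tfrac12\|(-i\sigma\nabla+\mathbf X)u\|^2\ge\tfrac12\sigma^2G,$$

and so $\delta\le C\epsilon\mathcal T+C/K$ on $[t_0,t_1]$. Using $d/dt=\sigma^2d/d\tau$, $P_\tau=-I$ and (12), we find

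$$\dot E=\sigma^3(W_{\tau\tau}-2T-3\sigma I)\le\sigma^3\delta,$$

$$\ddot B=4W+4\sigma W_\tau+2\sigma^2W_{\tau\tau}\le6E-2\mathcal T+2\sigma^2\delta.$$

Integrating from $t_0$ to $t_1$, with right derivatives at $t_0$, gives

$$B(t_1)\le B(t_0)+\dot B(t_0)(t_1-t_0)+3E(t_0)(t_1-t_0)^2-\int_{t_0}^{t_1}(2-C\epsilon)(t_1-t)\,\mathcal T\,dt+o(1). \tag{13}$$

We fix $\epsilon$ so small that the integral can be dropped.

At $t_0$, the choice $b=\xi$ bounds $W$ by its value with the weight $\alpha_0$. The difference $\mathbf X-\mathbf X_0$ is bounded uniformly in $d$ and supported where the mass is $O(K^{-2})$, so it contributes $o(1)$ to $\int\mathbf X\cdot\mathbf j$. By (8), the quantities $B$, $\dot B$ and $E$ at $t_0$ are therefore at most $B_*$, $\dot B_*$ and $E_*$, up to $o(1)$. Here $B_*=\sum_l\int r^2|F_l|^2$, and $E_*$ is the sum of the conserved energies $p_lT[F]+p_l^2I[F]$.

The ordinary virial theorem gives $\ddot B_*\le6E_*$ on $[0,t_0]$, with $B_*(0)=\langle r^2\rangle_F$ and $\dot B_*(0)=0$. Equation (13) becomes

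$$0\le B(t_1)\le\langle r^2\rangle_F+3E_*t_1^2+o(1).$$

The right side is negative for small $d$. This contradiction proves the singularity.

Finally, we show that (2) can be met throughout the window (3). Take $V=\frac12(r_\perp^2+\omega^2z^2)$, and write $F^2=\omega L^{-3}\varrho(\mathbf r_\perp/L,\omega z/L)$ with $L^5=N\omega$. Then $H_0/L^2$ is the sum of $\frac12\int r^2\varrho+(g_*/2N)\int\varrho^2$ and two nonnegative terms. One is kinetic and carries a factor $L^{-4}$. The other is the $g_2$ term, whose symbol is $\omega^2k_z^2/(k_\perp^2+\omega^2k_z^2)$.

Both terms vanish for any fixed smooth trial density as $\omega\to0$ and $L\to\infty$. By comparison of energies they also vanish for the minimizer, while $\int r^2\varrho$ stays bounded. The latter keeps $\int\varrho^2$ away from zero. Hence

$$T[F]/L^2\to0,\qquad I[F]/L^2=-2\pi(a_{dd}-a)\int\varrho^2+o(1),$$

so that $I[F]<0$ and $T[F]/|I[F]|\to0$. This completes the proof of (ii).

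The upper end of (3) is sharp, since for $a\ge a_{dd}$ one has $I\ge0$ and no singularity can form [7]. The lower end follows from $\beta\simeq1+s^2/32$ in shallow lattices and $\beta\simeq(\pi/2)^{1/2}s^{1/4}$ in deep ones. It moves from $a_{dd}$ to $-2a_{dd}$, the deep-lattice value anticipated in Ref. [3].

The role of coherence is equally sharp. By (iv) and the virial theorem, $t_*$ is finite whenever $T[F]+|\eta|^2p_0I[F]<0$. Any $\eta\ne0$ therefore suffices for a large, prolate cloud. For $\eta=0$ the cloud scatters at every $N$, with probability tending to one.

In conclusion, we have shown that a stable dBEC can become singular under free evolution alone, at every lattice depth and throughout the window (3). The onset of the collapse is set by the first Bragg order to become singular, and phase noise acts only by reducing the populations $p_l$ to $|\eta|^2p_l$.

These statements hold for sufficiently small $d$, and we have not estimated how small. In the experiment of Ref. [5], $d$ is comparable to the oscillator length, so we claim no quantitative agreement with it. The singularity at finite $d$ is proved under (2). When only the central order has negative energy, we obtain the weaker divergence in (iii). In real gases, three-body losses and quantum fluctuations will cut off the singularity of Eq. (1).

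---

[1] T. Koch *et al.*, Nature Phys. **4**, 218 (2008).

[2] T. Lahaye *et al.*, Phys. Rev. Lett. **101**, 080401 (2008).

[3] S. Müller *et al.*, arXiv:1105.5015.

[4] F. Gerbier *et al.*, arXiv:0808.2212.

[5] J. Billy *et al.*, arXiv:1205.5176.

[6] P. M. Lushnikov, arXiv:cond-mat/0208312.

[7] R. Carles, P. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).

[8] J. Bellazzini and L. Jeanjean, arXiv:1410.4767; J. Bellazzini and L. Forcella, arXiv:1808.01626 and arXiv:2005.02894.

[9] V. D. Dinh, L. Forcella, and H. Hajaiej, arXiv:2009.05933.

[10] R. T. Glassey, J. Math. Phys. **18**, 1794 (1977).

[11] B. Yang, arXiv:2611.40675; see also arXiv:2612.14554. The ideas of a density-dependent directional weight, of averaging over a threshold, and of applying the Gagliardo-Nirenberg inequality plane by plane appear there. No result of these papers is used here.

[12] A. Babin and A. Figotin, arXiv:math/0509359; R. Carles, E. Dumas, and C. Sparber, arXiv:1006.4701.

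[13] M. Krämer, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **88**, 180404 (2002); C. Sparber, arXiv:math-ph/0410017; J. Kumlin, K. Jachymski, and H. P. Büchler, arXiv:1901.02829.

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. **229**, 7874 (2010).

[15] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[16] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[17] J. Kinnunen, Israel J. Math. **100**, 117 (1997).
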